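\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{\bf The Diameter of the Compatible Matching Graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Two non-crossing perfect matchings of a planar point set are \emph{compatible} if no edge of one crosses an edge of the other. Aichholzer et al.\ proved that any two such matchings of $2n$ points are joined by at most $2\lceil\log_2n\rceil$ compatible steps. The best lower bound, due to Razen, has been $\Omega(\log n/\log\log n)$. We improve both bounds and determine the order of magnitude: $\frac16\log_2n-4$ steps are sometimes necessary, and $(2+o(1))\log_3n$ steps always suffice. Even a random point set requires $\Omega(\log n)$ steps. The lower bound also holds for spanning trees, which disproves a conjecture of Aichholzer, Aurenhammer, Huemer and Krasser. Finally, we show that the flip graph of pointed pseudo-triangulations of $m$ points can have diameter $\Omega(m\log m)$, matching Bereg's upper bound.
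\end{abstract}

\section{Introduction}

All point sets in this paper are finite subsets of the plane with no three points on a line. A \emph{graph on} such a set $S$ has vertex set $S$ and straight edges. Two distinct edges \emph{cross} if they share an interior point, and a graph without crossing edges is \emph{non-crossing}. Matchings and spanning trees are always assumed to be non-crossing. Two graphs on $S$ are \emph{compatible} if their union is non-crossing; they may have edges in common. A \emph{transformation of length $t$} is a sequence $M_0,\dots,M_t$ of perfect matchings of $S$ in which consecutive terms are compatible. Logarithms are binary unless a base is shown.

Let $d(n)$ be the least integer such that, for every set of $2n$ points, any two perfect matchings are joined by a transformation of length at most $d(n)$. Aichholzer et al.~\cite{CGM} proved that $d(n)\le2\lceil\log n\rceil$, and Razen~\cite{Razen} proved that $d(n)=\Omega(\log n/\log\log n)$. To our knowledge, neither bound has been improved. Our main result is that
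\[
\tfrac16\log n-4\;\le\;d(n)\;\le\;(2+o(1))\log_3n .
\]
Thus $d(n)=\Theta(\log n)$, and the coefficient of $\log n$ in the upper bound drops from $2$ to $2/\log3<1.262$. We do not determine the optimal coefficient. The lower bound is proved in Section~\ref{sec:Long} and the upper bound in Section~\ref{sec:Short}.

The last two sections extend the lower bound. Section~\ref{sec:Random} shows that logarithmic length is needed for almost all point sets. Section~\ref{sec:Pseudo} determines the order of the worst-case flip distance between pseudo-triangulations.

\subsection{Related Work}

The first bound on $d(n)$, due to Houle et al.~\cite{HHNR}, was linear. The logarithmic bound in \cite{CGM} is obtained by cutting recursively along vertical lines until a canonical matching is reached. We use the same canonical matching, and we follow \cite{CGM} in matching points inside the cells of a convex subdivision. However, each of our steps reduces the crossings with all vertical lines together. The other main question of \cite{CGM}, on edge-disjoint compatible matchings, was settled by Ishaque, Souvaine and T\'oth~\cite{IST}. For bichromatic matchings the worst-case distance is linear~\cite{ABHPV}.

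Any two spanning trees on $m$ points are joined by a sequence of $O(\log m)$ consecutively compatible trees~\cite{AAH}. Aichholzer, Aurenhammer, Huemer and Krasser~\cite{AAHK} conjectured that $o(\log m)$ trees suffice. Buchin, Razen, Uno and Wagner~\cite{BRUW} proved a lower bound of $\Omega(\log m/\log\log m)$; see \cite{NPTZ} for related operations on trees. Corollary~\ref{cor:Long} refutes the conjecture.

The conjecture was motivated in part by flips in pseudo-triangulations. Bereg~\cite{Bereg} proved that $O(m\log m)$ flips connect any two pointed pseudo-triangulations. The survey of Rote, Santos and Streinu~\cite{RSS} records only the trivial linear lower bound. Bose and Verdonschot~\cite{BV} obtained an $\Omega(m\log m)$ bound for the different problem in which the edges carry labels.

\section{Tools}

Suppose that $|S|$ is even and that the points of $S$ have distinct $x$-coordinates. The \emph{canonical} matching $X(S)$ of \cite{CGM} joins the first point in $x$-order to the second, the third to the fourth, and so on. Define $Y(S)$ in the same way from the $y$-order.

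\subsection{Horton Sets}

We use the point sets of Horton~\cite{Horton}. Let $m\ge3$ and $\eta=1/(10m)$. For an integer $i=\sum_jb_j2^j$ with $0\le i<m$ and $b_j\in\{0,1\}$, let
\[
p_i=\Bigl(i,\ \sum_jb_j\eta^j\Bigr).
\]
The infinite word $b_0b_1b_2\dots$ is the \emph{address} of $p_i$. Let $H=H(m)$ be the set of these $m$ points. For a finite binary word $w$, let $H_w$ be the set of points whose address begins with $w$. Then:
\begin{itemize}
\item[(H1)] A line through two points of $H_{w0}$ passes below all of $H_{w1}$, and a line through two points of $H_{w1}$ passes above all of $H_{w0}$.
\item[(H2)] In $x$-order, the points of $H_w$ are spaced $2^{|w|}$ apart and alternate between $H_{w0}$ and $H_{w1}$.
\item[(H3)] $H_w$ is an interval in the $y$-order of $H$, and its size differs from $m2^{-|w|}$ by less than $1$.
\end{itemize}
Indeed, after translating and scaling the $y$-axis, $H_{w0}$ has heights in $[0,2\eta]$ and $H_{w1}$ has heights in $[1,1+2\eta]$. The lines in (H1) then have slope at most $2\eta$ in absolute value, which proves (H1). The other two properties are immediate. By (H1), no three points are collinear.

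The \emph{label} $\lambda(ab)$ of an edge is the longest common prefix of the addresses of $a$ and $b$. A triangle with vertices in $H$ is \emph{empty} if its interior contains no point of $H$. The next lemma is a form of the usual analysis of empty polygons in Horton sets~\cite{Horton,BF}.

\begin{lemma}\label{lem:Empty}
The label of a convex hull edge of $H$ does not contain both letters. The vertices of an empty triangle can be named $a,b,c$ so that, for some word $w$ and some $i\ge0$,
\[
\lambda(ac)=\lambda(bc)=w,\qquad
\lambda(ab)\in\{w01^i,\,w10^i\},\qquad
|x(a)-x(b)|=2^{|\lambda(ab)|}.
\]
\end{lemma}

\begin{proof}
Say that $q$ is \emph{over} $ab$ if $q$ lies vertically above an interior point of $ab$. If $u0$ is a prefix of $\lambda(ab)$, then some point of $H_{u1}$ is over $ab$, by (H1) and (H2). Similarly, a letter $1$ in $\lambda(ab)$ gives a point under $ab$. This proves the first claim.

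Let $w$ be the longest common prefix of the three addresses of an empty triangle. Suppose that $a,b\in H_{w0}$ and $c\in H_{w1}$; the other case is symmetric. No point $q\in H_{w0}$ is over $ab$. Otherwise $c$ would lie above the lines $aq$, $qb$ and $ab$ by (H1), which puts $q$ inside the triangle. Hence $\lambda=\lambda(ab)$ has no letter $0$ after its prefix $w0$; that is, $\lambda=w01^i$.

Say $a\in H_{\lambda0}$ and $b\in H_{\lambda1}$. If $a$ and $b$ are not consecutive in $H_\lambda$, then some $q\in H_{\lambda1}$ lies between them in $x$-order. Since $a$ is below the line $qb$, the point $q$ is over $ab$, a contradiction. The last equation now follows from (H2).
\end{proof}

\subsection{Vertical Decompositions}\label{sec:Decomp}

Let $M$ be a perfect matching of a set $S$ of $2n$ points with distinct $x$-coordinates. Place $S$ in the interior of an axis-parallel rectangle with top side $\top$ and bottom side $\bot$. A \emph{segment} is an edge of $M$ or one of $\top,\bot$. From each point of $S$, draw vertical lines up and down to the nearest segments. This divides the rectangle into \emph{trapezoids}.

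Let $G(M)$ be the multigraph whose vertices are the segments, with one edge for each trapezoid, joining the segments on its top and bottom. It is planar and loopless. The leftmost and rightmost trapezoids join $\top$ to $\bot$. Each point of $S$ lies on exactly three trapezoids. These form a triangle of $G(M)$, whose vertices are the edge of $M$ at the point and the segments directly above and below the point.

Every trapezoid except the leftmost and rightmost contains exactly two points of $S$, one on each vertical side. The edge between these points is the \emph{link} of the trapezoid. A link either runs through the interior of its trapezoid or is an edge of $M$. So links cross neither each other nor $M$.

Fix $2n-1$ vertical \emph{test lines}, one between each two points that are consecutive in $x$-order. Let $c_\ell(M)$ be the number of edges of $M$ that meet the test line $\ell$. The $c_\ell(M)+1$ trapezoids that meet $\ell$ form a path $P_\ell$ from $\top$ to $\bot$ in $G(M)$.

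A \emph{colouring} of $M$ makes each segment red or blue, with $\top$ red and $\bot$ blue. A trapezoid is \emph{monochromatic} if its top and bottom have the same colour.

\begin{lemma}\label{lem:Step}
For every colouring of $M$ there is a perfect matching $M^+$ compatible with $M$ such that, for each test line $\ell$, the number $c_\ell(M^+)$ is at most the number of monochromatic trapezoids in $P_\ell$.
\end{lemma}

\begin{proof}
Consider the graphs $J$ on $S$ such that $J\cup M$ is non-crossing, every degree in $J$ is odd, and $J$ satisfies the stated bound on every test line. A $2$-coloured triangle has one or three monochromatic edges. Hence the links of the monochromatic trapezoids form such a graph, once both copies of any repeated link are discarded. Choose $J$ with minimum total length. We claim that $J$ is a perfect matching.

Suppose that $v$ has degree at least $3$. Among the angles between consecutive edges of $J$ at $v$, at most one is at least $\pi$, and at most one has an edge of $M$ in its interior. So there are edges $vu,vw$ of $J$ that form an angle less than $\pi$, with no edge of $J\cup M$ at $v$ inside it. Let $\Delta$ be the closed triangle $uvw$, and let $Q$ be the convex hull of $(S\cap\Delta)\setminus\{v\}$. Let $\gamma$ be the path from $u$ to $w$ along the side of $Q$ facing $v$; possibly $\gamma=uw$.

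An edge of $J\cup M$ that enters the interior of $\Delta$ is not incident to $v$, and crosses neither $vu$ nor $vw$. Its intersection with $\Delta$ therefore has both ends in $Q$, and so lies in $Q$. Thus no edge of $J\cup M$ crosses $\gamma$.

Replace $J$ by its symmetric difference with the cycle formed by $\gamma$, $wv$ and $vu$. All degrees remain odd. The convex path $\gamma$ is shorter than the path $uvw$. A test line that meets $\gamma$ once separates $u$ from $w$, and so meets the path $uvw$. A test line that meets $\gamma$ twice misses $uw$, and so meets both $vu$ and $vw$. Hence the new graph contradicts the choice of $J$.
\end{proof}

\subsection{Planar Graphs}

We need the Four Colour Theorem~\cite{AH} and two further results. The first is due to Klein, Plotkin and Rao~\cite{KPR,Rao}.

\begin{lemma}[\cite{KPR,Rao}]\label{lem:KPR}
For every $\varepsilon>0$ there is an integer $D$ such that every planar graph has a random vertex partition with the following properties. Any two vertices in one part are at distance at most $D$ in the graph, and each edge has its ends in different parts with probability at most $\varepsilon$.
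\end{lemma}

Given a linear order of the vertices of a graph, $u$ is \emph{weakly $D$-reachable} from $v$ if $u$ is the least vertex on some path of length at most $D$ from $v$ to $u$.

\begin{lemma}[\cite{HOQRS}]\label{lem:Wcol}
For each $D$, every planar graph has a vertex order in which at most $\binom{D+2}{2}(2D+1)$ vertices are weakly $D$-reachable from any one vertex.
\end{lemma}

\section{Long Transformations}\label{sec:Long}

The lower bound uses only the fact that no vertex is isolated.

\begin{theorem}\label{thm:Long}
Let $G_0,\dots,G_t$ be graphs on $H(m)$ without isolated vertices, such that consecutive graphs are compatible. Suppose that every edge of $G_0$ joins points consecutive in $x$-order, and every edge of $G_t$ joins points consecutive in $y$-order. Then $t\ge\frac16\log m-4$.
\end{theorem}

The proof counts alternations in labels, in the spirit of Wilber's bounds for binary search trees on the bit-reversal sequence~\cite{Wilber}. The count at a single vertex may change greatly in one step, but its average over all vertices cannot.

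The \emph{weight} $\phi(w)$ of a word is the maximum number of disjoint pairs of adjacent, unequal letters in $w$. The weight of an edge is the weight of its label. For a graph $G$ on $H$ without isolated vertices, let
\[
\Phi(G)=\sum_{v\in H}\max\{\phi(e): e\in E(G),\ v\in e\}.
\]
In $w01^i$ and in $w10^i$, every unequal adjacent pair that is not contained in $w$ uses the letter just after $w$. Therefore
\begin{equation}\label{eq:Weight}
\phi(w01^i),\ \phi(w10^i)\in\{\phi(w),\,\phi(w)+1\}.
\end{equation}

\begin{lemma}\label{lem:Slow}
If $G$ and $G'$ are compatible graphs on $H$ without isolated vertices, then $|\Phi(G)-\Phi(G')|\le2m$.
\end{lemma}

\begin{proof}
Extend $G\cup G'$ to a triangulation $T$ of $H$. It has fewer than $2m$ triangles, all empty. Call an angle between consecutive edges of $T$ a \emph{jump} if the two edges have different weights. By Lemma~\ref{lem:Empty} and \eqref{eq:Weight}, each triangle has at most two jumps, and the weights at a jump differ by $1$. Hull edges have weight $0$, so no exterior angle is a jump.

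Let $\rho(v)$ be the difference between the largest and smallest weights of edges of $T$ at $v$. A full turn around $v$ passes at least $2\rho(v)$ jumps. Hence $|\Phi(G)-\Phi(G')|\le\sum_v\rho(v)\le2m$.
\end{proof}

\begin{lemma}\label{lem:Heavy}
Let $G$ be a graph on $H$ without isolated vertices, in which every edge joins points consecutive in $y$-order. Then $\Phi(G)\ge\frac13m\log m-7m$.
\end{lemma}

\begin{proof}
Let $f(s)$ be the average weight of a word of length $s$. If the first two letters differ, use them as a pair, and otherwise discard the first letter. This gives $f(s)\ge\frac12(1+f(s-2))+\frac12f(s-1)$ for $s\ge2$. Since $f(0)=f(1)=0$, induction gives $f(s)\ge(s-1)/3$.

For a non-empty word $w$, let $g(w)\in\{0,1\}$ be the amount by which its last letter increases the weight. The weight of an edge is the sum of $g(w)$ over the non-empty prefixes $w$ of its label. Choose one edge of $G$ at each vertex. By (H3), for all but at most two points of $H_w$, the label of the chosen edge begins with $w$. With $k=\lfloor\log m\rfloor$, we obtain
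\[
\Phi(G)\ge\sum_{1\le|w|\le k}g(w)\bigl(m2^{-|w|}-3\bigr)
\ge mf(k)-3\cdot2^{k+1}\ge\tfrac13m\log m-7m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Long}]
Every edge of $G_0$ has the empty label, so $\Phi(G_0)=0$. Lemmas~\ref{lem:Slow} and~\ref{lem:Heavy} give $2mt\ge\frac13m\log m-7m$.
\end{proof}

Apply the theorem to the matchings $X(H)$ and $Y(H)$ with $m=2n$, and to the two paths that visit $H$ in $x$-order and in $y$-order.

\begin{corollary}\label{cor:Long}
For all $n\ge2$ we have $d(n)\ge\frac16\log n-4$. For all $m\ge3$ there are two spanning trees on a set of $m$ points such that every sequence of consecutively compatible spanning trees between them takes at least $\frac16\log m-4$ steps.
\end{corollary}

\section{Short Transformations}\label{sec:Short}

We now turn to the upper bound, using the notation of Section~\ref{sec:Decomp}.

\begin{theorem}\label{thm:Short}
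Any two perfect matchings of a set $S$ of $2n$ points are joined by a transformation of length at most $(2+o(1))\log_3n$, where the $o(1)$ term depends only on $n$.
\end{theorem}

Assume that $n\ge2$, and rotate $S$ so that the $x$-coordinates are distinct. We transform each matching into $X(S)$ in three phases. The first divides the numbers $c_\ell$ by about $3$ in each step, the second divides them by about $2$, and the third removes the remaining crossings with $X(S)$. We treat the phases in reverse order.

\begin{lemma}\label{lem:Finish}
If $c_\ell(M)\le c$ for every test line $\ell$, then there is a transformation from $M$ to $X(S)$ of length at most $c+1$.
\end{lemma}

\begin{proof}
Properly colour $G(M)$ with four colours. Since $\top$ and $\bot$ are adjacent, we can turn two colours into red and the other two into blue so that $\top$ is red and $\bot$ is blue. No triangle of $G(M)$ is then monochromatic, so each point of $S$ lies on exactly one monochromatic trapezoid. The links of these trapezoids form a perfect matching $M'$ compatible with $M$.

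Let $pq$ be an edge of $X(S)$ that is crossed by $r$ edges of $M$. We claim that at most $\max\{r-1,0\}$ edges of $M'$ cross it. Suppose that the link of a trapezoid $\tau$ crosses $pq$. As $p$ and $q$ are consecutive in $x$-order, the link starts strictly to the left of both and ends strictly to the right of both. Neither point lies in $\tau$, so one is above $\tau$ and the other is below. Thus $pq\cap\tau$ is a piece of $pq$ between two consecutive crossings with $M$. Different trapezoids give different pieces, which proves the claim.

Initially $r\le c$, since every edge that crosses $pq$ meets the test line between $p$ and $q$. After $c$ repetitions, the matching is therefore compatible with $X(S)$.
\end{proof}

\begin{lemma}\label{lem:Halve}
If $c_\ell(M)\le c$ for every test line $\ell$, then there is a transformation from $M$ to $X(S)$ of length at most $\log c+O(\sqrt{\log n})$.
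\end{lemma}

\begin{proof}
Let $M_0=M$. Obtain $M_{j+1}$ by colouring the edges of $M_j$ independently and uniformly at random and applying Lemma~\ref{lem:Step}. Fix a test line $\ell$ and write $c_j=c_\ell(M_j)$. Given $M_j$, the first $c_j$ of the $c_j+1$ trapezoids on $\ell$ are monochromatic independently, each with probability $\frac12$. So for $z\ge1$,
\[
\mathbb E\bigl[z^{c_{j+1}}\mid M_j\bigr]\le z\Bigl(\frac{1+z}2\Bigr)^{c_j}.
\]
Let $k=\lceil\sqrt{\log n}\,\rceil$, $t=k+\lceil\log c\rceil$ and $z_i=1+2^{k-i}$. Then $z_{i+1}=(1+z_i)/2$, and iteration gives
\[
\mathbb E\bigl[z_0^{c_t}\bigr]\le z_0z_1\cdots z_{t-1}\,z_t^{\,c}
\le 2^{(k+1)(k+2)/2}\,e^2\le2^{6k^2}.
\]
Here we used $z_i\le2^{k-i+1}$ for $i\le k$, together with $\prod_{i>k}z_i\le e$ and $z_t^{\,c}\le e$. By Markov's inequality, $c_t\ge8k$ with probability at most $2^{-2k^2}\le n^{-2}$. There are fewer than $n^2$ test lines, so in some outcome $c_\ell(M_t)<8k$ for all $\ell$. Now apply Lemma~\ref{lem:Finish}.
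\end{proof}

A random pairing of the four colours makes each trapezoid monochromatic with probability only $\frac13$. To benefit on all test lines together, we make this choice independently in many parts of $G(M)$. The next lemma provides the parts.

\begin{lemma}\label{lem:Parts}
For every $\varepsilon>0$ there is a number $B$ such that, for every $M$, the graph $G(M)$ has a random vertex partition with the following properties for each test line $\ell$. Every part contains at most $B$ vertices of $P_\ell$, and the expected number of edges of $P_\ell$ between different parts is at most $3\varepsilon(c_\ell(M)+2)$.
\end{lemma}

\begin{proof}
Take $D$ from Lemma~\ref{lem:KPR}, let $W=\binom{D+2}2(2D+1)$, and let $K=\lceil W+W/\varepsilon\rceil$. Call a vertex $w$ of $P_\ell$ \emph{$\ell$-heavy} if $G(M)$ has $K$ paths from $w$ to other vertices of $P_\ell$, each of length at most $D$, that pairwise share only $w$.

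We first count the $\ell$-heavy vertices, using the order from Lemma~\ref{lem:Wcol}. The least vertex of each of the $K$ paths is weakly $D$-reachable from $w$. So $w$ is itself the least vertex of at least $K-W$ of the paths, and is weakly $D$-reachable from at least $K-W$ vertices of $P_\ell$. By double counting, the number of $\ell$-heavy vertices is at most
\[
\frac{W}{K-W}\,(c_\ell(M)+2)\le\varepsilon(c_\ell(M)+2).
\]
Form $G'$ from $G(M)$ by deleting each trapezoid $\tau$ that has an end which is $\ell$-heavy for every test line $\ell$ meeting $\tau$. Each path $P_\ell$ loses at most $2\varepsilon(c_\ell(M)+2)$ edges.

We claim that, for any test line $\ell$, no vertex $w$ has $4K+3$ paths in $G'$ to other vertices of $P_\ell$ that have length at most $D$ and pairwise share only $w$. Suppose otherwise, and consider the first trapezoids of these paths. At most two of them meet $\ell$. Each of the others is above or below $w$, and is to the left or right of $\ell$. By symmetry, assume that $K+1$ of them are below $w$ and to the left of $\ell$. Their $x$-ranges have disjoint interiors. Let $\tau$ be the rightmost, and let $\ell'$ be any test line meeting $\tau$.

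Consider one of the other $K$ paths, with $w$ removed. Its first segment has points to the left of $\ell'$, its last segment meets $\ell$, and consecutive segments have overlapping $x$-ranges. Hence one of its segments meets $\ell'$. Truncating the $K$ paths at these segments shows that $w$ is $\ell'$-heavy. As $\ell'$ was arbitrary, $\tau$ was deleted. This contradiction proves the claim.

Take a breadth-first search tree of $G'$ from any vertex $u$, and keep only its paths to the vertices of $P_\ell$ within distance $D$ of $u$. By the claim, each vertex has at most $4K+2$ children. So at most $B=(4K+3)^D$ vertices of $P_\ell$ are within distance $D$ of $u$ in $G'$. Applying Lemma~\ref{lem:KPR} to $G'$ now gives the required partition.
\end{proof}

\begin{lemma}\label{lem:Third}
For every $\delta>0$ there is an integer $C$ such that every perfect matching $M$ has a random compatible perfect matching $M^+$ with the following properties. For each test line $\ell$ we have $c_\ell(M^+)\le c_\ell(M)+1$, and if $c_\ell(M)\ge C$ then
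\[
\Pr\bigl[c_\ell(M^+)>(\tfrac13+\delta)\,c_\ell(M)\bigr]\le\delta .
\]
\end{lemma}

\begin{proof}
Fix a proper $4$-colouring of $G(M)$, and take the partition of Lemma~\ref{lem:Parts} with $\varepsilon=\delta^2/24$. Independently in each part, choose two of the four colours uniformly at random, turn them into red, and turn the other two into blue. Then recolour $\top$ red and $\bot$ blue, and apply Lemma~\ref{lem:Step}. The first property is immediate.

Let $c=c_\ell(M)\ge6$, and let $Z$ count the edges of $P_\ell$ between different parts. Then $\mathbb EZ\le4\varepsilon c$, so $Z>\delta c/3$ with probability at most $\delta/2$.

Let $U$ count the edges of $P_\ell$ that lie within a part and are monochromatic before the recolouring. Condition on the partition. Each edge within a part is monochromatic with probability $\frac13$. The parts contribute to $U$ independently, and each contains at most $B$ edges of $P_\ell$. So $U$ has mean at most $(c+1)/3$ and variance at most $B(c+1)$. For large $c$, Chebyshev's inequality shows that $U>(c+1)/3+\delta c/3$ with probability at most $\delta/2$.

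The recolouring affects at most two edges of $P_\ell$, so $c_\ell(M^+)\le U+Z+2$. The result follows once $C$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Short}]
Fix an integer $q\ge2$. Choose $\delta>0$ with $(\frac13+\delta)^q+2^q\delta\le2\cdot3^{-q}$, and take $C$ from Lemma~\ref{lem:Third}. Let $\mu(M)=\sum_\ell c_\ell(M)^q$, summed over the test lines. Taking expectations in Lemma~\ref{lem:Third} shows that every $M$ has a compatible perfect matching $M^+$ with
\[
\mu(M^+)\le2\cdot3^{-q}\mu(M)+2nC^q.
\]
Initially $\mu\le2n^{q+1}$. After $t=\lceil\log_3n\rceil$ such steps, $\mu\le2^{t+1}n+4nC^q=O_q(n^2)$. Every test line then meets $O_q(n^{2/q})$ edges. By Lemma~\ref{lem:Halve}, we reach $X(S)$ after a total of at most
\[
\log_3n+\tfrac2q\log n+O_q(\sqrt{\log n})
\]
steps. Since $q$ is arbitrary, every perfect matching is within $(1+o(1))\log_3n$ steps of $X(S)$. Join the two given matchings through $X(S)$.
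\end{proof}

\section{Random Point Sets}\label{sec:Random}

The special structure of Horton sets is not needed for a logarithmic lower bound.

\begin{theorem}\label{thm:Random}
Let $m$ be even, and let $S$ consist of $m$ independent uniform points in $[0,1]^2$. With probability tending to $1$, every transformation from $X(S)$ to $Y(S)$ has length $\Omega(\log m)$.
\end{theorem}

Let $F=\{(-1,-1),(2,7),(4,-1)\}$. These points span a triangle of area $20$ that contains the square. The \emph{width} of an edge is the length of its $x$-range. For a triangle with vertices $a,v,b$ from left to right, let $\theta=(x(v)-x(a))/(x(b)-x(a))$, and call $-\ln\min\{\theta,1-\theta\}$ its \emph{skew}.

\begin{lemma}\label{lem:Skew}
There is a constant $C$ such that, with probability tending to $1$, the skews of the triangles sum to at most $Cm$ in every triangulation of $S\cup F$.
\end{lemma}

\begin{proof}
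Each $v\in S$ is the middle vertex of exactly two triangles, one directly below $v$ and one directly above. The only other triangle has middle vertex $(2,7)$ and skew at most $\ln5$. We treat the lower triangles; the upper ones are handled in the same way.

Label the random points, and let $T_v=a_vvb_v$ be the triangle below $v$. Call the map $v\mapsto(a_v,b_v)$ on labels the \emph{pattern} of the triangulation. There are $2^{O(m)}$ unlabelled combinatorial triangulations with outer face $F$ and $m$ inner vertices~\cite{Tutte}. A pattern is determined by such a triangulation, a labelling, and a bounded amount of information for each triangle. So at most $m!\,2^{O(m)}$ patterns are possible.

The relation ``lies below on some vertical line'' is acyclic on disjoint open convex polygons~\cite{GY}. If $a_v\in S$, then $T_{a_v}$ lies below $T_v$ just to the right of $a_v$. The corresponding statement holds for $b_v$. Hence, for each possible pattern, the labels can be ordered, starting with $F$, so that $a_v$ and $b_v$ precede $v$.

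Fix a possible pattern $\pi$, and let $E_\pi$ be the event that some triangulation has this pattern. On $E_\pi$, let $\theta_v$, $\sigma_v$ and $A_v$ be the parameter $\theta$, the skew and the area of $T_v$. Given $a_v$ and $b_v$, the pair $(\theta_v,A_v)$ determines $v$, and $dx\,dy=2\,d\theta_v\,dA_v$. By the ordering, this change of all the variables is injective on $E_\pi$ and has Jacobian $2^m$. Since $\sum_vA_v\le20$,
\[
\mathbb E\Bigl[\mathbf 1_{E_\pi}\exp\bigl(\tfrac12\textstyle\sum_v\sigma_v\bigr)\Bigr]
\le\displaystyle 2^m\,\frac{20^m}{m!}\Bigl(\int_0^1\frac{d\theta}{\sqrt{\min\{\theta,1-\theta\}}}\Bigr)^m
=\frac{(80\sqrt2)^m}{m!}.
\]
Apply Markov's inequality and sum over $\pi$. The probability that some triangulation has $\sum_v\sigma_v>C'm$ is at most $2^{O(m)}e^{-C'm/2}$, which tends to $0$ for a large constant $C'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Random}]
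Let $\psi(e)$ be the natural logarithm of the width of $e$, and let $\Psi(M)=2\sum_{e\in M}\psi(e)$. Two compatible perfect matchings $M,M'$ lie in a common triangulation of $S\cup F$. At each vertex, the values of $\psi$ on their two edges differ by at most the sum of the absolute changes of $\psi$ across the angles at that vertex. The absolute changes across the three angles of a triangle sum to twice its skew. So $|\Psi(M)-\Psi(M')|\le2Cm$ on the event of Lemma~\ref{lem:Skew}.

The $m/2$ widths in $X(S)$ sum to at most $1$, so $\Psi(X(S))\le m\ln(2/m)$ by concavity. The $x$-coordinates are independent of the $y$-order. Hence the values of $\psi$ on $Y(S)$ are independent and identically distributed, with mean $-\frac32$ and finite variance. Thus $\Psi(Y(S))\ge-2m$ with probability tending to $1$. Every transformation then has length at least $(\ln(m/2)-2)/(2C)$.
\end{proof}

\section{Pseudo-Triangulations}\label{sec:Pseudo}

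A \emph{pseudo-triangle} is a simple polygon with exactly three convex vertices. A \emph{pseudo-triangulation} of $S$ is a connected non-crossing graph on $S$ that contains the hull edges and whose bounded faces are pseudo-triangles. A graph is \emph{pointed} if every vertex has an angle greater than $\pi$. Every pointed non-crossing graph extends to a pointed pseudo-triangulation~\cite{RSS}. Here a \emph{flip} is any move between pseudo-triangulations of $S$ that deletes at most one edge and adds at most one edge. This includes the usual exchange, insertion and deletion flips.

\begin{theorem}\label{thm:Pseudo}
There are two pointed pseudo-triangulations of $H(m)$ such that every flip sequence between them has length at least $\frac1{106}m\log m-3m$, even if non-pointed pseudo-triangulations are allowed along the way.
\end{theorem}

\begin{proof}
Extend the paths that visit $H$ in $x$-order and in $y$-order to pointed pseudo-triangulations. Let $R_0,\dots,R_t$ be a flip sequence from the first to the second. A flip creates at most one edge and at most three faces. So at most $3m+t$ distinct edges and at most $2m+3t$ distinct pseudo-triangles occur.

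Triangulate each of these pseudo-triangles by diagonals, once and for all. This extends each $R_r$ to a triangulation $T_r$ of $H$. Each ear of a triangulated polygon has its own convex vertex, so the dual tree of a triangulated pseudo-triangle has at most three leaves. Hence at most one of its triangles is bounded by three diagonals.

Let $h(v)$ be the largest weight of an edge of the $y$-order path at $v$. We count the pairs $(v,j)$ of a vertex and an integer with $0\le j<h(v)$. By Lemma~\ref{lem:Heavy}, there are at least $\frac13m\log m-7m$ of them.

As in the proof of Lemma~\ref{lem:Slow}, the weights of the edges of $T_r$ at $v$ form an interval of integers. The intervals for $r$ and $r+1$ intersect, because $v$ has degree at least $2$ in $R_r$ and loses at most one edge. The first interval contains $0$ and the last contains $h(v)$. So for each pair $(v,j)$, some interval contains both $j$ and $j+1$. The corresponding $T_r$ has a triangle $vbc$ with $\phi(vb)=j+1$ and $\phi(vc)=j$. By Lemma~\ref{lem:Empty} and \eqref{eq:Weight}, there are a word $w$ of weight $j$ and an integer $i\ge0$ with
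\[
\lambda(vc)=\lambda(bc)=w,\qquad
\lambda(vb)\in\{w01^i,\,w10^i\},\qquad
|x(v)-x(b)|=2^{|w|+1+i}.
\]
Fix one such triangle for each pair. At least one of the following cases occurs.
\begin{itemize}
\item \emph{No side of the triangle is in $R_r$.} A triangle serves at most two pairs, so this case covers at most $2(2m+3t)$ pairs.
\item \emph{One of $vb,vc$ is in $R_r$.} Given that edge, there are two choices for $v$ and two for $j$. This covers at most $4(3m+t)$ pairs.
\item \emph{The side $bc$ is in $R_r$ and $i\le2$.} That edge determines $w$ and $j$. The vertex $v$ is determined by the choice of $b$, of $i$, and of the sign of $x(v)-x(b)$. This covers at most $12(3m+t)$ pairs.
\item \emph{We have $i\ge3$.} Let $s=|w|$, so $2^{s+4}<m$. The address of $v$ continues with $0111$ or $1000$ after its first $s$ letters. By (H3), at most $m/8+2^{s+1}$ points have this property for a given $s$. Since $v$ and $s$ determine $j$, this covers at most $\frac18m\log m+m$ pairs.
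\end{itemize}
Therefore $\frac13m\log m-7m\le\frac18m\log m+53m+22t$. Thus $22t\ge\frac5{24}m\log m-60m$, which implies the stated bound.
\end{proof}

The flip graphs of pointed pseudo-triangulations and of all pseudo-triangulations both have diameter $O(m\log m)$; see \cite{Bereg,RSS}. Together with Theorem~\ref{thm:Pseudo}, this gives:

\begin{corollary}
For each of these two flip graphs, the maximum diameter over all sets of $m$ points is $\Theta(m\log m)$.
\end{corollary}

\begin{thebibliography}{99}
\small

\bibitem{AAHK} O.~Aichholzer, F.~Aurenhammer, C.~Huemer and H.~Krasser. Transforming spanning trees and pseudo-triangulations. \emph{Inform. Process. Lett.} 97, 2006.

\bibitem{AAH} O.~Aichholzer, F.~Aurenhammer and F.~Hurtado. Sequences of spanning trees and a fixed tree theorem. \emph{Comput. Geom.} 21, 2002.

\bibitem{ABHPV} O.~Aichholzer, L.~Barba, T.~Hackl, A.~Pilz and B.~Vogtenhuber. Linear transformation distance for bichromatic matchings. arXiv:1312.0884.

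\bibitem{CGM} O.~Aichholzer, S.~Bereg, A.~Dumitrescu, A.~Garc\'ia, C.~Huemer, F.~Hurtado, M.~Kano, A.~M\'arquez, D.~Rappaport, S.~Smorodinsky, D.~Souvaine, J.~Urrutia and D.~R.~Wood. Compatible geometric matchings. \emph{Comput. Geom.} 42:617--626, 2009. arXiv:0709.3375.

\bibitem{AH} K.~Appel and W.~Haken. \emph{Every Planar Map is Four Colorable}. Contemp. Math. 98, 1989.

\bibitem{BF} I.~B\'ar\'any and Z.~F\"uredi. Empty simplices in Euclidean space. \emph{Canad. Math. Bull.} 30, 1987.

\bibitem{Bereg} S.~Bereg. Transforming pseudo-triangulations. \emph{Inform. Process. Lett.} 90, 2004.

\bibitem{BV} P.~Bose and S.~Verdonschot. Flips in edge-labelled pseudo-triangulations. arXiv:1512.01485.

\bibitem{BRUW} K.~Buchin, A.~Razen, T.~Uno and U.~Wagner. Transforming spanning trees: a lower bound. \emph{Comput. Geom.} 42:724--730, 2009.

\bibitem{GY} L.~J.~Guibas and F.~F.~Yao. On translating a set of rectangles. In \emph{Proc. STOC}, 1980.

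\bibitem{HOQRS} J.~van den Heuvel, P.~Ossona de Mendez, D.~Quiroz, R.~Rabinovich and S.~Siebertz. On the generalised colouring numbers of graphs that exclude a fixed minor. \emph{European J. Combin.} 66, 2017. arXiv:1602.09052.

\bibitem{Horton} J.~D.~Horton. Sets with no empty convex 7-gons. \emph{Canad. Math. Bull.} 26, 1983.

\bibitem{HHNR} M.~E.~Houle, F.~Hurtado, M.~Noy and E.~Rivera-Campo. Graphs of triangulations and perfect matchings. \emph{Graphs Combin.} 21, 2005.

\bibitem{IST} M.~Ishaque, D.~L.~Souvaine and C.~D.~T\'oth. Disjoint compatible geometric matchings. \emph{Discrete Comput. Geom.} 49, 2013.

\bibitem{KPR} P.~Klein, S.~A.~Plotkin and S.~Rao. Excluded minors, network decomposition, and multicommodity flow. In \emph{Proc. STOC}, 1993.

\bibitem{NPTZ} T.~L.~Nichols, A.~Pilz, C.~D.~T\'oth and A.~N.~Zehmakan. Transition operations over plane trees. arXiv:1810.02839.

\bibitem{Rao} S.~Rao. Small distortion and volume preserving embeddings for planar and Euclidean metrics. In \emph{Proc. SoCG}, 1999.

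\bibitem{Razen} A.~Razen. A lower bound for the transformation of compatible perfect matchings. In \emph{Proc. EuroCG}, 2008.

\bibitem{RSS} G.~Rote, F.~Santos and I.~Streinu. Pseudo-triangulations --- a survey. In Contemp. Math. 453, 2008. arXiv:math/0612672.

\bibitem{Tutte} W.~T.~Tutte. A census of planar triangulations. \emph{Canad. J. Math.} 14, 1962.

\bibitem{Wilber} R.~Wilber. Lower bounds for accessing binary search trees with rotations. \emph{SIAM J. Comput.} 18, 1989.

\end{thebibliography}

\end{document}
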